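\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\g}{\mathfrak g}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gp}{\mathfrak p}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\title{Constant $r$-Matrices for the Restricted KdV and\\ Drinfeld--Sokolov Flows with the Neumann Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The $2\times2$ Lax matrix of the restricted KdV flows on $TS^{N-1}$ has an $r$-matrix in the Dirac bracket which depends on the phase point. We decide when this dependence can be removed by conjugating the Lax matrix with a matrix function on the phase space. For every $N\ge3$ exactly $N+\binom{N+1}{3}$ local gauges do this, and none extends to the whole sphere bundle. For any simple Lie algebra $\g$ and $N>4\dim\g$ poles, the constant $r$-matrices are classified in terms of parabolic subalgebras inducing the orbits of the residues. In particular, for the restricted Drinfeld--Sokolov flows with residues in the minimal nilpotent orbit, a constant $r$-matrix exists if and only if $\g$ is of type $A$.
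\end{abstract}

\section{Introduction}

Nonlinearization of Lax pairs turns a soliton hierarchy into commuting finite dimensional systems, the restricted flows. Under the Bargmann constraint their $r$-matrices are often constant \cite{ZH}. Under the Neumann constraint one has to use the Dirac bracket. Zhou \cite{Z} found the $r$-matrix of the restricted KdV flows in this bracket, and it is dynamical: it contains the entries of the Lax matrix. A constant $r$-matrix is preferable, since it makes the bracket linear and places the flows in the Adler--Kostant--Symes scheme \cite{RS}. So one may ask whether the dynamical terms can be gauged away, and in how many ways.

Several related results are known. The $N\times N$ Lax matrices of the Neumann model have constant $r$-matrices \cite{RS}. For $N=3$, Tsiganov \cite{T} obtained by a similarity transformation a second $2\times2$ Lax matrix whose $r$-matrix is non-dynamical. Hamiltonian reduction gives a dynamical $r$-matrix in any gauge \cite{BDOZ}; see \cite{A} for Hitchin systems. Constant solutions of the generalized Yang--Baxter equation come from decompositions of a Lie algebra into two subalgebras \cite{RS,AMS}. The gauges with a constant $r$-matrix were classified by Feh\'er and Pusztai \cite{FP} for the degenerate Calogero--Moser models, among the transformations independent of the momenta. We know of no such classification, and of no obstruction, for systems with the Neumann constraints.

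In this paper we give both. A gauge transformation may depend on all the phase variables, but not on the spectral parameter. We make no ansatz for the $r$-matrix and do not assume the Yang--Baxter equation. In Section~2 we describe the Dirac bracket in an arbitrary gauge. In Section~3 we list all the gauges of the restricted KdV flows with a constant $r$-matrix, and show that each is singular somewhere. In Section~4 we treat all simple Lie algebras. The construction of the examples follows \cite{RS}; the main new results are the converse statements, Theorems 2--4.

\section{The restricted flows, their Lax matrices and their gauges}

Let $\la_1,\dots,\la_N$ be distinct real numbers, $N\ge3$. The restricted KdV flows live on
\[
TS^{N-1}=\Big\{(q,p)\in\mathbb R^{2N}\ \Big|\ \sum q_j^2=1,\ \sum q_jp_j=0\Big\}.
\]
The Dirac bracket $\{\,,\}_D$ is the bracket of the restricted canonical symplectic form. The Lax matrix is
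\begin{equation}\label{L}
L(\la)=E+\sum_{j=1}^N\frac{X_j}{\la-\la_j},
\end{equation}
where, with $\sigma_\pm$ the upper and lower elementary nilpotent matrices,
\begin{equation}\label{X}
E=\sigma_-,\qquad X_j=\begin{pmatrix}q_jp_j&-q_j^2\\ p_j^2&-q_jp_j\end{pmatrix}.
\end{equation}
Theorem 3 of \cite{Z} states that
\begin{equation}\label{rel}
\{L_1(\la),L_2(\mu)\}_D=[r_{12}(\la,\mu),L_1(\la)]-[r_{21}(\mu,\la),L_2(\mu)],
\end{equation}
where $r_{12}$ is $2P/(\mu-\la)$, with $P$ the permutation, plus terms affine in the entries of $L(\mu)$.

We call $r$ \emph{constant} if it is a rational function of $\la,\mu$ independent of the phase point. Rationality is no restriction. Indeed, (\ref{rel}) at all phase points is a linear system over $\C(\la,\mu)$ for the pair $r(\la,\mu)$, $r(\mu,\la)$. If it is solvable for $(\la,\mu)$ in an open set, it has a rational solution, which can be symmetrized. Components of $r$ containing the unit matrix can be discarded.

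\medskip
We now put (\ref{L}) in a general frame. Let $\g$ be a complex simple Lie algebra of dimension $d$, with adjoint group $G$ and a nondegenerate invariant form $\ip{\,}{}$. The $\la_j$ may be complex. Set
\[
D=\g_1\oplus\dots\oplus\g_N\oplus(\g+\ve\g),\qquad \g_j=\g,\quad \ve^2=0,
\]
and embed $\g$ in $D$ diagonally. A point $x=(X_1,\dots,X_N,Y,E)$ of $D^*$ pairs with $a=(a_1,\dots,a_N,a_\infty+\ve a')$ as
\[
\ip xa=\sum\ip{X_j}{a_j}+\ip Y{a_\infty}+\ip E{a'}.
\]
We write $a\cdot x$ for the coadjoint action, $D_x$ for the stabilizer, and $\om(a,b)=\ip x{[a,b]}$. For a subspace $K\subset D$, $K^\om\subset D$ is its $\om$-orthogonal and $K^\perp\subset D^*$ its annihilator. We call $K$ \emph{coisotropic} at $x$ if $K^\om\subset K$. Then $D_x\subset K$, and $K^\perp=K^\om\cdot x$ is an isotropic subspace of the tangent space to the orbit of $x$.

Fix a coadjoint orbit $\cO=\cO_1\times\dots\times\cO_N\times\cO_\infty$ with $\cO_1,\dots,\cO_N\ne0$, and let
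\[
\cM=\{x\in\cO\mid X_1+\dots+X_N+Y=0\}
\]
be the zero level of the moment map of $G$. A point of $\cM$ is determined by its Lax matrix (\ref{L}). A \emph{gauge} is a connected complex submanifold $\Sigma\subset\cM$ at whose points $\g\cap D_x=0$ and $T_x\cM=T_x\Sigma\oplus\g\cdot x$. It is symplectic, of dimension $\dim\cO-2d$. Put $V=\{a\in D\mid a\cdot x\in T_x\Sigma\}$. Then
\[
\g^\om=V\oplus\g,\qquad D=V+V^\om,\qquad V\cap V^\om=D_x,\qquad \g\subset V^\om .
\]
The Dirac bracket of two linear functions on $\Sigma$ is $\{a,b\}_D=\om(\pi a,\pi b)$, where $\pi$ is the projection to $V/D_x$ along $V^\om$.

For the KdV flows take $\g=sl_2$ and $\ip ab=\frac12{\rm tr}\,ab$. Each $\cO_j$ is the nonzero nilpotent orbit, and the map $(q_j,p_j)\mapsto X_j$ is symplectic. The orbit at infinity is the four-dimensional variety
\begin{equation}\label{Oinf}
\cO_\infty=\{(Y,E)\mid \ip EE=0,\ \ip EY=\tfrac12\}.
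\end{equation}
Its subset $E=\sigma_-$ is an orbit of $\ve\g$ and is Lagrangian. So (\ref{X}) pulls $\om$ back to the form of $TS^{N-1}$, and its complexification is locally a gauge wherever all $X_j\ne0$. The same holds for $gLg^{-1}$, for any smooth map $g$ from an open set to $PGL_2(\C)$, because $\g\cdot x$ is the kernel of $\om$ on $T_x\cM$. In this case $T_x\Sigma$ means the complexified tangent space. The rest of this section uses only $T_x\Sigma$, so it applies to such smooth gauges too.

\medskip
For a rational $\g$-valued function $\xi(\la)$, regular at the $\la_j$, with $\xi=\xi(\infty)-\xi'/\la+O(\la^{-2})$, define the jet
\[
{\rm j}(\xi)=(\xi(\la_1),\dots,\xi(\la_N),\xi(\infty)+\ve\xi')\in D .
\]
This is a homomorphism of Lie algebras. The element $\iota_\mu b={\rm j}(b/(\mu-\la))$ is the linear function $\ip{L(\mu)}b$. We regard tensors in $\g\otimes\g$ as operators by contracting the second factor, and write
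\[
r(\la,\mu)=\frac{\Omega}{\mu-\la}+t(\la,\mu),
\]
where the Casimir tensor $\Omega$ is the identity operator. For $sl_2$ it equals $2P-1$. Since $[\iota_\la a,\iota_\mu b]=(\iota_\la-\iota_\mu)[a,b]/(\mu-\la)$, the relation (\ref{rel}) reads
\begin{equation}\label{rel2}
\{\iota_\la a,\iota_\mu b\}_D=\om(\iota_\la a,\iota_\mu b)+\om(\iota_\la a,t(\la,\mu)b)+\om(t(\mu,\la)a,\iota_\mu b).
\end{equation}
Take $b=L(\mu)$. The last term vanishes and $\iota_\mu b\in\g^\om$. Hence $\pi\iota_\mu b=\iota_\mu b+m$ for a unique $m=m(\mu;x)\in\g$, and (\ref{rel2}) gives
\begin{equation}\label{star}
[\xi(\la),L(\la)]=0,\qquad \xi(\la)=t(\la,\mu)L(\mu)-m(\mu;x).
\end{equation}
The important point is that $m$ does not depend on $\la$.

\stat{Proposition 1}{The constant $r$-matrices of a gauge $\Sigma$ with $t$ independent of $\la$ are exactly
\begin{equation}\label{rK}
r(\la,\mu)=\frac{\Omega}{\mu-\la}-R\,\iota_\mu ,
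\end{equation}
where $R$ is the projection onto $\g$ along a fixed complement $K\subset D$ such that
\begin{equation}\label{cond}
K^\om\subset K\quad\hbox{and}\quad V\subset K\quad\hbox{at every point of }\Sigma .
\end{equation}
If $K$ is a subalgebra, then $[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{32},r_{13}]=0$.}

\pf Let $t=t(\mu)$. If $\sum\iota_{\mu_i}b_i=0$, then (\ref{rel2}) shows that $\sum t(\mu_i)b_i$ commutes with all $L(\la)$, so it lies in $\g\cap D_x=0$. The elements $\iota_\mu b$ span a complement of $\g$. Hence $t(\mu)=-R\iota_\mu$ for a unique projection $R:D\to\g$. Put $K=\ker R$. Since $\om(\g,\g)=0$ and $\{\g,D\}_D=0$, relation (\ref{rel2}) is equivalent to
\begin{equation}\label{rel3}
\{a,b\}_D=\om(a-Ra,\,b-Rb),\qquad a,b\in D .
\end{equation}

Assume (\ref{rel3}). For $v\in V$ we have $\{v,b\}_D=\om(v,b)$ and $\om(v,\g)=0$. So $\om(Rv,b)=0$ for all $b$, whence $Rv=0$. Thus $D_x\subset V\subset K$, and therefore $\dim K^\om=\dim D_x+d$. By (\ref{rel3}) the rank of $\om|_K$ is $\dim\cO-2d$, so its radical $K\cap K^\om$ also has dimension $\dim D_x+d$. This proves (\ref{cond}).

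Assume (\ref{cond}). Then $V=K\cap\g^\om$, so $V^\om=K^\om+\g$ and $K=V+K^\om$. For $a,b\in K$ this gives $\om(a,b)=\om(\pi a,\pi b)$. Both sides of (\ref{rel3}) vanish if $a\in\g$, so (\ref{rel3}) holds.

Finally, $M_{b,\mu}(\la)=r(\la,\mu)b$ is the unique function $b/(\mu-\la)+{\rm const}$ with jet in $K$. If $K$ is a subalgebra, comparison of poles gives
\[
[M_{b,\mu},M_{c,\nu}]=M_{[b,M_{c,\nu}(\mu)],\,\mu}+M_{[M_{b,\mu}(\nu),c],\,\nu},
\]
since the difference is a constant in $K\cap\g=0$. This is the stated equation, contracted with $b$ and $c$. \epf

\section{Constant $r$-matrices for the restricted KdV flows}

Put $\cJ=\{1,\dots,N,\infty\}$, $\la_\infty=\infty$, $X_\infty=E$ and $(q_\infty,p_\infty)=(0,1)$. Let $\Delta_{jk}=q_jp_k-q_kp_j$, so that $\ip{X_j}{X_k}=-\Delta_{jk}^2/2$. Let $\ell_j=\C X_j$. There are two kinds of normalization.

\begin{itemize}
\item[(i)] Choose $k\le N$. On the set $q_k\ne0$, conjugate $L$ by $g=1-(p_k/q_k)\sigma_-$. This keeps $E=\sigma_-$ and replaces $p_j$ by $p_j-p_kq_j/q_k$, so that $\ell_k=\C\sigma_+$.
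\item[(ii)] Choose $I=\{i,j,k\}\subset\cJ$ and nilpotent matrices $y_i,y_j,y_k$ spanning distinct lines. On the set $\Delta_{ij}\Delta_{jk}\Delta_{ki}\ne0$, conjugate $L$ by the unique $g\in PGL_2(\C)$ which makes $\ell_s=\C y_s$ for $s\in I$.
\end{itemize}

We shall use the following facts. If $X\ne0$ is nilpotent, the Borel subalgebra $X^\perp=\{a\mid[a,X]\in\C X\}$ is the tangent space to its orbit. Three distinct nilpotent lines span $sl_2$, so a nonzero vector is orthogonal to at most two of them. In any gauge, no four of the $\ell_j$ are constant on an open set, because their cross-ratio is that of the slopes $p_j/q_j$.

\stat{Theorem 1}{In the gauge {\rm(i)} the Lax matrix satisfies {\rm(\ref{rel})} with
\begin{equation}\label{r1}
r_{12}(\la,\mu)=\frac{2P}{\mu-\la}-\frac{2\,\sigma_-\otimes\sigma_+}{\mu-\la_k}.
\end{equation}
In the gauge {\rm(ii)} it satisfies {\rm(\ref{rel})} with
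\begin{equation}\label{r2}
r_{12}(\la,\mu)=\frac{2P}{\mu-\la}-\sum_{s\in I,\ s\ne\infty}\frac{y^s\otimes y_s}{\mu-\la_s},
\end{equation}
where $(y^s)$ is the basis dual to $(y_s)$. Both satisfy the Yang--Baxter equation of Proposition~1.}

\pf Define a subalgebra $K$ summand by summand. For (i) take $\sigma_+^\perp$ at $k$ and $\C\sigma_-+\ve\g$ at $\infty$. For (ii) take $y_s^\perp$ at each finite $s\in I$, and $y_\infty^\perp+\ve\g$ at $\infty$ if $\infty\in I$. All other summands are taken whole. Then $K$ has codimension 3 and $K\cap\g=0$. Each summand contains the stabilizer and a Lagrangian subspace, so it is coisotropic. Also $K$ consists of all $a$ for which $a\cdot x$ preserves the normalization, so $V\subset K$. Now (\ref{rK}) gives (\ref{r1}) and (\ref{r2}), up to a multiple of the unit matrix. \epf

\noindent{\bf Remark.} The $2\times2$ Lax matrix with non-dynamical $r$-matrix in \cite{T} precedes Theorem~1 for $N=3$. Fixing three eigenlines, as in (ii), is the usual normalization for parabolic bundles on the projective line.

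\medskip
The constant lines in (i) are $\ell_k$ and $\ell_\infty$ only, and those in (ii) are the three indexed by $I$. So these $N+\binom{N+1}3$ gauges are pairwise inequivalent under constant conjugation. There are no others.

\stat{Theorem 2}{Let $N\ge3$, let $U\subset TS^{N-1}$ be open and nonempty, and let $g:U\to PGL_2(\C)$ be smooth. Suppose that $gLg^{-1}$ satisfies {\rm(\ref{rel})} with a constant $r$-matrix. Then near each point of a dense open subset of $U$, the map $g$ is one of the gauges {\rm(i)}, {\rm(ii)}, followed by a constant conjugation. Moreover, for some $k$ the set $U$ does not meet $\{q_k=p_k=0\}$. In particular $U\ne TS^{N-1}$.}

\pf From now on $L,X_j,E,Y,\ell_j$ denote the transformed quantities. Put $\Phi(\la)=L(\la)\prod(\la-\la_j)$ and $\Phi(\infty)=E$. We work at points satisfying the following gauge invariant conditions.
\begin{itemize}
\item[(G1)] $\Delta_{jk}\ne0$ for distinct $j,k\in\cJ$, and $\Phi$ has no zero on $\mathbb P^1$.
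\item[(G2)] For each $k\le N$, the differentials of $q_k^2$, $p_k^2$, $|p|^2$ are independent.
\item[(G3)] If $N=3$, then $[\Phi(\la),[X_k,X_l]]$ has no zero on $\mathbb P^1$, for distinct $k,l\in\cJ$.
\end{itemize}
These conditions are Zariski open, so they hold on a dense open set once each is satisfied somewhere. This is clear for the $\Delta_{jk}$ and for (G2). The function $\Phi$ has no zero when $p=0$ and all $q_j\ne0$.

For (G3), note that $[X_k,X_l]$ is not nilpotent, so no $\la_j$ with $j\in\cJ$ is a zero. Any other zero is a common zero of $\ip{L(\la)}{X_k}$ and $\ip{L(\la)}{X_l}$. Replace $p$ by $sp$ with $s$ small. For finite $k$, the zeros of $\ip{L(\la)}{X_k}$ are $\la_j-s^2\Delta_{kj}^2/q_k^2+O(s^4)$, $j\ne k,\infty$. The finite zeros of $\ip{L(\la)}E$ are independent of $s$ and differ from the $\la_j$. So for general $(q,p)$ and small $s\ne0$ there is no common zero.

\smallskip
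\emph{Step 1: $t$ depends on $\la$.} We show that then $N=3$ and the gauge is of kind (ii). First observe:
\begin{quote}
$(*)$ If $n(\mu)$ is a nonzero rational $\g$-valued function, then $\ip{n(\mu)}{L(\mu)}$ does not vanish identically in $\mu$ on any open subset of $U$.
\end{quote}
Otherwise the leading Laurent coefficient of $n$ at $\la_j$ is orthogonal to $X_j$ for every $j\in\cJ$, and all the lines are locally constant.

Let $\Pi$ be the set of $j\in\cJ$ such that $t$ has a pole along $\la=\la_j$, and let $\tau_j(\mu)$ be the leading coefficient there. By $(*)$ we can fix a general $\mu$ and a small open set on which the function $\xi$ of (\ref{star}) is nonzero, and has a pole at $\la_j$ exactly when $j\in\Pi$. By (\ref{star}), $\xi=\gamma L$ with a scalar rational function $\gamma(\la)$.

Let $W$ be the space of complex tangent vectors $\delta$ at a point with $\delta L(\mu)=0$. Then $\dim W\ge2N-5$. Differentiating (\ref{star}) along $\delta\in W$ gives
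\begin{equation}\label{dstar}
[\xi(\la),\delta L(\la)]=[\delta m,L(\la)].
\end{equation}
This has three consequences.
\begin{itemize}
\item[(a)] The map $\delta\mapsto\delta m$ is injective on $W$. For if $\delta m=0$, then $\delta L=s(\la)L$, and $s$ has no poles by (G1). So $s$ is constant, and $s(\mu)=0$.
\item[(b)] If $j\in\Pi$, then $\delta X_j\in\ell_j$. This is the leading term of (\ref{dstar}) at $\la_j$.
\item[(c)] If $j\notin\Pi$, then $\ip{\delta m}{X_j}=0$. Indeed $\xi(\la_j)\in\ell_j$ and $\delta X_j\in X_j^\perp$, so $[\delta m,X_j]=[\xi(\la_j),\delta X_j]\in\ell_j$.
\end{itemize}

Let $N\ge4$. If $\Pi\ne\cJ$, then (a) and (c) give $\dim W\le2$. If $\Pi=\cJ$, then $\delta X_j=s_jX_j$ for all $j$, and $\delta L(\mu)=0$ imposes three independent conditions on the $N+1$ numbers $s_j$. So $\dim W\le N-2$. Both bounds contradict $\dim W\ge2N-5$.

Let $N=3$, and take $0\ne\delta\in W$. By (a) and (c), $|\Pi|\ge2$. Suppose that $\Pi=\{i,j\}$, with complement $\{k,l\}$. By (c) we may scale $\delta$ so that $\delta m=w:=[X_k,X_l]$. Equation (\ref{dstar}) says that $[L,\gamma\,\delta L+w]=0$, so $\delta\Phi=\alpha\Phi+\beta w$ with rational $\alpha,\beta$. By (G3), $\alpha$ is constant and $\beta$ is a polynomial of degree at most 3. Evaluating at $\mu$ gives $\alpha=\beta(\mu)=0$. By (b), $\beta$ also vanishes at $\la_i$ and $\la_j$, where vanishing at $\infty$ means a drop of degree. Since $\beta\ne0$, it has no other zeros.

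By (\ref{Oinf}), $\ip LL=-1/\la+O(\la^{-2})$. So $\delta\ip\Phi\Phi=2\beta\ip\Phi w$ has degree at most 4. If $\infty\in\Pi$, then $\deg\beta=2$, and $\deg\ip\Phi w=3$ because $\ip Ew\ne0$. If $l=\infty$, then $\deg\beta=3$, and $\deg\ip\Phi w=2$ because $\ip Ew=0$ and $\ip Yw=-q_kp_k\ne0$. In both cases the degree is 5, a contradiction. Hence $|\Pi|\ge3$.

We claim that $\ell_j$ is locally constant for $j\in\Pi$. The leading term of (\ref{star}) at $\la_j$ gives
\begin{equation}\label{tau}
\tau_j(\mu)L(\mu)\in\ell_j\quad\hbox{for all }\mu .
\end{equation}
Suppose that $d\ell_j\ne0$ on an open set. The leading term of (\ref{tau}) at $\mu=\la_k$ gives $\tau_{jk}X_k\in\ell_j$, with a constant operator $\tau_{jk}\ne0$. So on a smaller open set, for each $k\in\cJ$, either $\ell_k$ is constant or $\ell_j$ is a holomorphic function of $\ell_k$. Therefore the three-dimensional space of vectors $\delta$ with $\delta\ell_j=0$ consists of rescalings $\delta X_k=s_kX_k$.

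This space does not contain $s=(1,1,1,1)$, which changes $\ip EY$. Hence $L(\mu)$ and the corresponding $\delta L(\mu)$ span the same space as the $X_k$, namely $\g$. By (\ref{tau}) and its derivative, $\tau_j(\mu)$ maps all of them into $\ell_j$. So $\ell_j$ is the image of $\tau_j(\mu)$ and is constant, a contradiction. The claim follows.

Thus $|\Pi|=3$ and the gauge is locally of kind (ii). By (\ref{tau}) and $(*)$, the line $\ell_j$ for $j\in\Pi$ is the image of $\tau_j(\mu)$, so it depends only on $r$.

\smallskip
\emph{Step 2: $t$ is independent of $\la$.} Let $K$ be given by Proposition 1. The fixed three-dimensional space $Z=K^\perp$ is tangent to $\cO$ and isotropic at every point under consideration. Let $S\subset\cJ$ be the set of factors of $D^*$ to which $Z$ has a nonzero projection.

For each $j\in S$ there is a constant $y\ne0$ with $\ip y{X_j}=0$. For finite $j$ this is clear. At infinity, the components of $z\in Z$ satisfy
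\begin{equation}\label{tang}
\ip{z_E}E=0,\qquad \ip{z_E}Y+\ip E{z_Y}=0,
\end{equation}
and we take $y=z_E$ if this is nonzero, and $y=z_Y$ otherwise. So $\ell_j$ is locally constant for $j\in S$, and $|S|\le3$. If $|S|=3$, the gauge is of kind (ii).

Otherwise $S=\{k,\infty\}$, because $Z$ is isotropic of dimension 3 and the factors have dimensions 2 and 4. Then $Z$ is Lagrangian in $T(\cO_k\times\cO_\infty)$. Since $V\subset K$, the space $T_x\Sigma$ is $\om$-orthogonal to $Z$, so its projection to $T(\cO_k\times\cO_\infty)$ lies in $Z$. The functions
\[
\ip E{X_k}=-\tfrac12q_k^2,\qquad \ip YY=-|p|^2,\qquad \ip{X_k}Y=\tfrac12(q_k^2|p|^2+p_k^2)
\]
are independent by (G2). So this projection is all of $Z$.

Take $z\in Z$. As $\ell_\infty$ is constant, $z_E=\alpha E$ at the given point. Differentiate the second identity in (\ref{tang}) along a tangent vector projecting to $z$. We get
\[
0=\ip{z_E}{z_Y}=\alpha\ip E{z_Y}=-\alpha^2\ip EY=-\alpha^2/2 .
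\]
So $E$ itself is locally constant, as is $\ell_k$. The pair $(E,\ell_k)$ is conjugate to $(\sigma_-,\C\sigma_+)$ and has trivial stabilizer, so the gauge is of kind (i).

\smallskip
\emph{Step 3.} In both steps we found a finite $k$ and a vector $y\ne0$, depending only on $r$, with $\ip y{X_k}=0$ on a dense subset of $U$. By continuity this holds on $U$. Suppose that $U$ contains a point with $q_k=p_k=0$, and let $g_0$ be the value of $g$ there. Divide by $q_k^2+p_k^2$ and approach this point along all directions of the $(q_k,p_k)$-plane. Then $g_0^{-1}yg_0$ is orthogonal to every matrix $X_k$ of the form (\ref{X}). These span $sl_2$, so $y=0$, a contradiction. \epf

\section{Constant $r$-matrices for the restricted Drinfeld--Sokolov flows}

We return to an arbitrary simple $\g$ and arbitrary orbits. Let $\gp\subset\g$ be a parabolic subalgebra, possibly $\g$ itself, with nilradical $\gp^\perp$. We say that $\gp$ \emph{induces} the orbit of $X$ at $X$ if
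\[
X\in\gp\qquad\hbox{and}\qquad\gp^\perp\subset[\gp,X].
\]
This means that the orbit of $X$ under the parabolic subgroup is dense in the sum of a Levi orbit and $\gp^\perp$, as in Lusztig--Spaltenstein induction \cite{LS}. It is equivalent to $\gp$ being coisotropic at $X$. Indeed, $\gp^\om=\{a\mid[a,X]\in\gp^\perp\}$, and the centralizer $\g_X$ lies in $\gp$ if and only if $\gp^\perp\subset[\g,X]$.

A nonempty open subset of a nonzero orbit spans $\g$. Hence, given open subsets of $d$ nonzero orbits, we can choose one element in each, lowering the joint centralizer at each step until it is zero. At such a point the sum map to $\g$ is a submersion. So the sum of $d$ nonzero orbits contains a Zariski open set, and \emph{the sum of $2d$ nonzero orbits is all of $\g$.}

\stat{Theorem 3}{Let $N>4\dim\g$. A gauge $\Sigma$ has a constant $r$-matrix if and only if it is an open subset of the intersection of $\cM$ with an orbit of the connected group of a subalgebra
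\begin{equation}\label{K}
K=\gp_1\oplus\dots\oplus\gp_N\oplus K_\infty,\qquad D=\g\oplus K,
\end{equation}
where, at the points of $\Sigma$, $\gp_j$ is a parabolic subalgebra inducing $\cO_j$ at $X_j$, and $K_\infty$ is coisotropic at $(Y,E)$. The $r$-matrix is then unique, is given by {\rm(\ref{rK})}, and satisfies the Yang--Baxter equation.

Every decomposition {\rm(\ref{K})} in which $\gp_j$ induces $\cO_j$ at some point, and $K_\infty$ is coisotropic at some point of $\cO_\infty$, arises from a gauge.}

\pf \emph{Existence.} Let $K$ be as in the last sentence. It has codimension $d$, so at most $d$ of the $\gp_j$ are proper. Choose suitable points in these $\cO_j$ and in $\cO_\infty$. More than $2d$ orbits remain, so we can complete the choice to a point $x\in\cM$ at which $K$ is coisotropic.

Now let $x\in\cM$ be any such point. Then $\g\cap D_x\subset\g\cap K=0$, and $K$ is coisotropic along the whole orbit of $x$ under its group. Since $K+\g^\om=D$, this orbit meets $\cM$ transversally in $\cO$. The tangent space to the intersection is $(K\cap\g^\om)\cdot x$, a complement to $\g\cdot x$ in $T_x\cM$. So the intersection is a gauge satisfying (\ref{cond}), and Proposition~1 applies.

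\smallskip
Conversely, let $\Sigma$ have a constant $r$-matrix.

\emph{Step 1: most residues are free.} Take $x\in\Sigma$. The joint centralizer of $Y,E,X_1,\dots,X_N$ is zero, so at most $d$ of the $X_j$, together with $Y$ and $E$, have zero joint centralizer. The projection of $\cM$ to the product of the other $\cO_j$ is then a submersion at $x$. As $\Sigma$ has codimension $d$ in $\cM$, we may omit at most $d$ further factors and obtain, near $x$, a submersion
\begin{equation}\label{free}
\Sigma\longrightarrow\prod_{j\in F}\cO_j,\qquad |F|\ge N-2d>2d .
\end{equation}

\emph{Step 2: $t$ is independent of $\la$.} Fix a general $\mu$. Suppose that the function $\xi$ of (\ref{star}) is nonzero at a point where (\ref{free}) is a submersion. The fibre of the holomorphic map $(L(\mu),m):\Sigma\to\g\oplus\g$ through this point has codimension at most $2d$, and $\xi(\la)$ is the same function at all its points.

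Let $\xi_j\ne0$ be the leading Laurent coefficient of $\xi$ at $\la_j$. By (\ref{star}), $[\xi_j,X_j]=0$ on the fibre. This equation defines a proper closed subvariety of $\cO_j$. By (\ref{free}) the fibre has codimension at least $|F|>2d$, a contradiction.

So $\xi=0$, and $\partial_\la t(\la,\mu)L(\mu)=0$. If $\partial_\la t\ne0$, we obtain a nonzero rational function $n(\mu)$ orthogonal to $L(\mu)$. For $j\in F$ its leading coefficient at $\la_j$ is orthogonal to an open subset of $\cO_j$, which is impossible. Thus Proposition~1 provides a complement $K$ satisfying (\ref{cond}).

\emph{Step 3: $K$ is a subalgebra.} Let $u,v$ be local sections of the bundle $V$ over $\Sigma$. The commutator of the tangent vector fields $u\cdot x$ and $v\cdot x$ is $w\cdot x$, where
\[
w=\partial_{u\cdot x}v-\partial_{v\cdot x}u-[u,v].
\]
It is tangent to $\Sigma$, so $w\in V\subset K$. The two derivatives lie in $K$, because $u$ and $v$ take values in this fixed space. Hence $[V,V]\subset K$ at every point.

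The element $X_j\in\g_j$ lies in $D_x\subset K$. By (\ref{free}), $K$ therefore contains the ideal $D_F=\bigoplus_{j\in F}\g_j$. Choose $x\in\Sigma$ at which the $X_j$, $j\in F$, have zero joint centralizer. Then $D_F+\g^\om=D$, so
\[
K=D_F+(K\cap\g^\om)=D_F+V .
\]
This shows that $[K,K]\subset K$. It also shows that $K$, and hence $r$, is determined by $\Sigma$. Since $V\subset K$, the gauge lies in one orbit of the group of $K$, and by dimension it is open in the intersection of this orbit with $\cM$.

\emph{Step 4: the structure of $K$.} The space $K^\om$ is the stabilizer of $x|_K$ in $K$. Its group preserves the affine space $x+K^\perp$, and has an open orbit there because $K^\om\cdot x=K^\perp$. So $\cO$ contains an open subset of $x+K^\perp$.

Put $\gp_j=K\cap\g_j$. The projection of $K^\perp$ to the $j$-th factor is $\gp_j^\perp$. Hence every invariant polynomial of $\g$ is constant on $X_j+\gp_j^\perp$, and the homogeneous ones of positive degree vanish on $\gp_j^\perp$. So $\gp_j^\perp$ consists of nilpotent elements and is isotropic for $\ip{\,}{}$, that is, $\gp_j^\perp\subset\gp_j$. Being $\gp_j$-stable, it is a subalgebra of nilpotent elements, and so lies in the nilradical of a Borel subalgebra. Then $\gp_j$ contains this Borel subalgebra and is parabolic.

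The projection of $K$ to $\g_j$ normalizes $\gp_j$, so it equals $\gp_j$. Thus $K$ has the form (\ref{K}), and each summand is coisotropic because $K$ is. \epf

\noindent{\bf Remark.} For $\cO_\infty=0$ we get the Gaudin model reduced by $G$. For $N>4d$, Theorem~3 says that it has a constant $r$-matrix in some gauge if and only if the $\cO_j$ are induced from parabolic subgroups $P_j$ such that $G$ has an open orbit with finite stabilizer on $\prod G/P_j$.

\medskip
Now we turn to the Drinfeld--Sokolov spectral problem $\partial-(\la E+u)$, $u\in f+\gb$ \cite{DS}. Here $\gb\supset\gn$ are a Borel subalgebra and its nilradical, $(e,h,f)$ is a principal triple with $e\in\gn$, and $E\in\gn$ is a highest root vector. Put $J=\sum X_j$. If $\partial X_j=[\la_jE+u,X_j]$ for all $j$, then
\[
\partial L=[\la E+u,L]+[E,u-J].
\]
Since $[E,\gn]=0$, this is a Lax equation when $u\in J+\gn$. So the Neumann constraint is $J\in f+\gb$, and the remaining freedom is fixed by $J\in f+\g_e$. For $sl_2$ these two conditions are the equations of $TS^{N-1}$. The squared eigenfunctions $X_j$ of (\ref{X}) correspond to taking every $\cO_j$ to be the minimal nilpotent orbit.

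We use the following results of Kostant \cite{K1,K2}: $[\g,J]\cap\gb=[\gn,J]$ for $J\in f+\gb$; $\g=[\g,J]\oplus\g_e$ for $J\in f+\g_e$; and $f+E$ is regular semisimple.

\stat{Proposition 2}{The points $(Y,E)=(-J,E)$ with $J\in f+\gb$ lie in one orbit $\cO_\infty$, and $K_0=\gn+\ve\g$ satisfies $K_0^\om=K_0$ at these points. With $E$ fixed, the condition $J\in f+\g_e$ defines locally a gauge in $\cM$.}

\pf First, $\g_J\cap\g_E=0$. For the lowest homogeneous component of such an element, in the principal grading, commutes with $f$ and $E$. It is nilpotent, as it lies in $\g_f$, and semisimple, as it commutes with $f+E$.

Clearly $K_0\subset K_0^\om$. If $a+\ve a'\in K_0^\om$, then $[a,E]=0$ and $[a,J]\in\gb$. So $a\in\gn+(\g_J\cap\g_E)=\gn$, and $K_0^\om=K_0$. The given points form an affine space with direction $K_0^\perp$. The group of $K_0$ acts on it with open orbits, hence transitively. Also $\dim\cO_\infty=2\dim\gb$.

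Since $\g=[\g,J]\oplus\g_e$, the condition $J\in f+\g_e$ cuts out a submanifold of dimension $\sum\dim\cO_j-2\dim\gn=\dim\cO-2d$. If $a\in\g$ and $a\cdot x$ is tangent to it, then $[a,E]=0$ and $[a,J]\in\g_e$. So $[a,J]=0$ and $a=0$. \epf

\stat{Theorem 4}{Consider the restricted Drinfeld--Sokolov flows with the Neumann constraint, and let $N>4\dim\g$.
\begin{itemize}
\item[{\rm(a)}] If every $\cO_j$ is the minimal nilpotent orbit, a gauge with a constant $r$-matrix exists if and only if $\g=sl_n$.
\item[{\rm(b)}] If some $\cO_k$ is regular, such a gauge exists for every $\g$.
\item[{\rm(c)}] If no $\cO_j$ is induced from a proper parabolic subalgebra, there is no such gauge, even locally. This holds for every orbit $\cO_\infty$.
\end{itemize}}

\pf (c) By Theorem 3 all $\gp_j$ would equal $\g$, so $K_\infty$ would be coisotropic of codimension $d$. Then $\dim\cO_\infty\ge2d$. This is impossible, since $\g+\ve\g$ has dimension $2d$ and $\ve\g_E\ne0$ lies in the stabilizer.

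(a) Outside type $A$ the minimal nilpotent orbit is rigid, that is, not induced \cite{CM}, and (c) applies. For $sl_n$ it consists of the nilpotent matrices of rank one, and is induced at $X$ by the stabilizer of the image line of $X$. Let $\gp_1,\dots,\gp_{n+1}$ be the stabilizers of $n+1$ lines in general position, and take the other summands whole. This $K$ has codimension $(n+1)(n-1)=d$ and meets $\g$ in zero, so Theorem~3 applies.

(b) Take $\gp_k=\gb_-$, a Borel subalgebra opposite to $\gb$. For a regular $X\in\gb_-$ we have $[\gb_-,X]=\gb_-^\perp$ by dimension, so $\gb_-$ induces $\cO_k$. Take $K_\infty=K_0$, and the other summands whole. Then $K$ has codimension $\dim\gn+\dim\gb=d$, and $K\cap\g=\gb_-\cap\gn=0$. \epf

\section{Conclusion}

The dynamical terms in the $r$-matrix of \cite{Z} can be removed locally, in exactly $N+\binom{N+1}3$ ways, but not globally. For other simple Lie algebras and sufficiently many poles, their removal is governed by the induction of adjoint orbits, and for the minimal orbit it is possible only in type $A$. Two questions remain open. We have not determined the smallest $N$ for which Theorem~3 holds. We have also not treated gauge transformations depending on $\la$, such as those used for the elliptic Calogero--Moser model \cite{HY}.

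\end{document}
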